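\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}\Huge
Magri hierarchies on Lie--Poisson spaces and abelian functions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We integrate the Hamilton equations which the Magri method produces from an arbitrary pair of compatible linear Poisson brackets. In finite dimension every solution is expressed by abelian functions, algebraic operations and the exponential of an abelian integral. No condition is imposed on the Lie algebras, on the completeness of the integrals or on the initial point. For the argument shift method on any Lie algebra the solutions are abelian functions. For the Odzijewicz--Dobrogowska hierarchy on the Hilbert--Schmidt ideal we solve all flows, in every dimension and also for singular parameters, and prove that the solutions are meromorphic in time.

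\section{Introduction}

A Banach Lie--Poisson space is a Banach space $\mathfrak b$ whose dual $\g$ is a Banach Lie algebra with coadjoint action preserving $\mathfrak b$, see \cite{OR}. Suppose that $\g$ carries two such brackets and that all the combinations
\begin{equation}\label{pencil}
[x,y]_\lambda:=[x,y]+\lambda[x,y]'
\end{equation}
are Lie brackets. One then speaks of a \emph{Lie pencil}, and one has on $\mathfrak b$ the Poisson brackets
\begin{equation}\label{pb}
\{f,g\}_\lambda(\rho)=\{f,g\}(\rho)+\lambda\{f,g\}'(\rho):=\langle\rho,[Df(\rho),Dg(\rho)]_\lambda\rangle .
\end{equation}
The Magri method \cite{Ma} expands the Casimirs of (\ref{pb}) in powers of $\lambda$ and takes the coefficients as commuting Hamiltonians. It gives the argument shift systems \cite{MF}, the $n$-dimensional rigid body \cite{Bo}, and the hierarchy on Hilbert--Schmidt operators of Odzijewicz and Dobrogowska \cite{OD}.

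The method supplies integrals of motion, and Bolsinov's criterion \cite{Bo} decides whether they are complete. It does not supply the solutions. These have been found class by class, usually from a Lax pair constructed for the purpose. In \cite{OD}, for instance, one equation of the hierarchy is integrated in three low dimensions, by elliptic functions and their integrals. Liouville integrability alone does not lead to functions of this kind.

We show that for linear brackets the existence of the pencil is enough. \emph{For every finite dimensional Lie pencil and every initial point, the joint solution of the Magri flows has the form}
\begin{equation}\label{main}
\rho(t)=r(t)\circ\exp\int_{t_*}^{t}\vartheta ,
\end{equation}
\emph{where $r$ and the closed one-form $\vartheta$ are algebraic over a field of abelian functions, and $\vartheta$ takes values in a commutative Lie algebra of derivations of the pencil.} Geometrically, for rational Hamiltonians the Zariski closure of a trajectory becomes, after division by a group of linear symmetries, a commutative algebraic group on which the flows are translations.

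The factorization method used below is due to Adler and van Moerbeke \cite{AvM} and to Reyman and Semenov-Tian-Shansky \cite{RS}, who linearized Lax equations on loop algebras of semisimple and matrix Lie algebras. Its formulation by line bundles on spectral curves is developed in \cite{Be,Ga}. The splitting of the loop algebra of a Lie pencil goes back to Holod and was exploited by Golubchik and Sokolov \cite{GS} and by Skrypnyk \cite{Sk}, see the account in \cite{Pa}. Lax pairs for Lie pencils are studied by Bolsinov and Borisov \cite{BB}. Sections 2 and 3 adapt these ideas.

For a general pencil they do not give the solution, because the factorization determines it only up to a time dependent linear transformation $k(t)$ of $\g$. The new step is to control $k(t)$. We prove that it is fixed by algebraic equations, up to automorphisms of the pencil which commute with all its derivations. To our knowledge (\ref{main}) was not known for arbitrary pencils, nor was the algebraic integrability of the argument shift method for arbitrary Lie algebras.

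Section 2 reduces the Magri flows on a Banach Lie--Poisson space to two linear problems. In Section 3 the first of them is solved in abelian functions when the dimension is finite. Section 4 contains the main results, Theorems \ref{T1} and \ref{T2}, and their applications. In Section 5 we solve the hierarchy of \cite{OD}. The examples of Section 6 show that the multivalued factor in (\ref{main}) is needed and that Theorem \ref{T2} fails for quadratic brackets.

\section{Magri flows and the factorization problem}

All spaces are complex, and real equations are treated by complexification. We regard $\rho\in\mathfrak b$ as a functional on $\g$ and write $\ad_\lambda x=\ad x+\lambda\ad'x$ for the operator $[x,\cdot\,]_\lambda$.

A \emph{Casimir family} at $\rho_0\in\mathfrak b$ is a function $C(\lambda,\rho)=\sum_{n\ge0}\lambda^nh_n(\rho)$, holomorphic near $(0,\rho_0)$, such that
\begin{equation}\label{cas}
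\rho\circ\ad_\lambda DC(\lambda,\rho)=0 .
\end{equation}
Here $D$ is the derivative in $\rho$. The point $\lambda=0$ is not special, since one can change the basis of the pencil. We call the coefficients of Casimir families \emph{Magri Hamiltonians}. The \emph{Magri flow} of such a Hamiltonian $H$ is $\dot f=\{f,H\}'$, that is
\begin{equation}\label{flow}
\dot\rho=-\rho\circ\ad'DH(\rho).
\end{equation}
Since $\{f,h_0\}=0$ and $\{f,h_{n+1}\}=-\{f,h_n\}'$, all brackets of the pencil give the same hierarchy. Casimir families can be added and multiplied by polynomials in $\lambda$, so Magri Hamiltonians form a vector space.

Fix Magri Hamiltonians $H_1,\dots,H_m$, where $H_j$ is the coefficient of $\lambda^{n_j}$ in a family $C_j$. For $0<|\lambda|\le\varepsilon$ put
\begin{equation}
\zeta_j(\lambda,\rho):=\lambda^{-n_j-1}DC_j(\lambda,\rho)=\zeta_j^++\zeta_j^- ,
\end{equation}
where $\zeta_j^+$ is holomorphic at $0$ and $\zeta_j^-\in\lambda^{-1}\g[\lambda^{-1}]$. Because (\ref{pencil}) is linear in $\lambda$, the functions of each of these two types form a Lie algebra.

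The function $\rho\circ\ad_\lambda\zeta_j^-$ is a polynomial in $\lambda^{-1}$ with constant term $\rho\circ\ad'DH_j$. By (\ref{cas}) it equals $-\rho\circ\ad_\lambda\zeta_j^+$, so it is constant in $\lambda$. Hence the vector field $X_j$ of the $j$-th flow is given, for every $\lambda$, by
\begin{equation}\label{X}
X_j\rho=-\rho\circ\ad_\lambda\zeta_j^-=\rho\circ\ad_\lambda\zeta_j^+ .
\end{equation}
In particular every Casimir family is conserved. It follows that each trajectory of a function of Magri Hamiltonians is a trajectory of a Magri flow.

By a \emph{representation of the pencil} on a Banach space $W$ we mean a family $\pi_\lambda=\pi+\lambda\pi'$ of bounded representations of the Lie algebras $(\g,[\cdot,\cdot]_\lambda)$. We write $\partial_j=\partial/\partial t_j$ and
\begin{equation}\label{E}
\zeta_t(\lambda):=\sum_jt_j\zeta_j(\lambda,\rho_0),\qquad E(t,\lambda):=\exp\pi_\lambda(\zeta_t(\lambda)).
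\end{equation}

\begin{prop}\label{P1}
The fields $X_j$ commute. Let $\rho(t)$, for small $t\in\C^m$, be their joint solution with $\rho(0)=\rho_0$. In every representation the equations
\begin{equation}\label{G}
\partial_jG_\pm=\pm\,G_\pm\,\pi_\lambda\big(\zeta_j^\pm(\lambda,\rho(t))\big),\qquad G_\pm(0,\lambda)=1,
\end{equation}
have invertible solutions, holomorphic for $|\lambda|\le\varepsilon$ and for $\lambda\in\PP\setminus\{0\}$ respectively, and $E=G_+G_-^{-1}$. In the adjoint representation $G_\pm(t,\lambda)$ are automorphisms of $[\cdot,\cdot]_\lambda$ and
\begin{equation}\label{conj}
\rho(t)=\rho_0\circ G_\pm,\qquad G_\pm\,\zeta_j(\lambda,\rho(t))=\zeta_j(\lambda,\rho_0).
\end{equation}
\end{prop}
\pf Differentiate the identity $\langle\rho,[y,DC]_\lambda\rangle=0$ in $\rho$ and use the symmetry of $D^2C$. This gives
\begin{equation}\label{inv}
D^2C(\lambda,\rho)\,(\rho\circ\ad_\lambda y)=-[y,DC(\lambda,\rho)]_\lambda .
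\end{equation}
Thus $DC$ commutes with every $y$ such that $\rho\circ\ad_\lambda y=0$, and so $[\zeta_i,\zeta_j]_\lambda=0$. From (\ref{X}) and (\ref{inv}) we get
\begin{equation}\label{lax}
X_i\zeta_j=[\zeta_i^-,\zeta_j]_\lambda=-[\zeta_i^+,\zeta_j]_\lambda ,
\end{equation}
and therefore
\begin{equation}\label{zc}
X_i\zeta_j^--X_j\zeta_i^-=\big([\zeta_i^-,\zeta_j]_\lambda+[\zeta_j^+,\zeta_i]_\lambda\big)^-=[\zeta_i^-,\zeta_j^-]_\lambda .
\end{equation}
By (\ref{zc}) the expression $X_iX_j\rho=\rho\circ(\ad_\lambda\zeta_i^-\ad_\lambda\zeta_j^--\ad_\lambda X_i\zeta_j^-)$ is symmetric in $i,j$, so the fields commute. The same identity is the compatibility condition of the equations for $G_-$, whose coefficients are polynomials in $\lambda^{-1}$.

By (\ref{lax}) the operator $G_-\pi_\lambda(\zeta_j(\lambda,\rho(t)))G_-^{-1}$ does not depend on $t$. Hence $G_+:=EG_-$ satisfies
\[
\partial_jG_+=G_+\pi_\lambda(\zeta_j-\zeta_j^-)=G_+\pi_\lambda(\zeta_j^+),
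\]
and so it extends holomorphically and invertibly to $\lambda=0$.

In the adjoint representation the coefficients of (\ref{G}) are derivations, so $G_\pm$ are automorphisms. By (\ref{X}) and (\ref{lax}), the expressions $\rho(t)\circ G_\pm^{-1}$ and $G_\pm\zeta_j(\lambda,\rho(t))$ have zero $t$-derivatives. \qed

The factors $G_\pm$ are not normalized at any point. Put
\begin{equation}\label{norm}
k(t):=G_-(t,\infty),\qquad g_\pm:=G_\pm k^{-1}.
\end{equation}
Then
\begin{equation}\label{RH}
g_+=E\,g_-,\qquad g_-(t,\infty)=1,
\end{equation}
and by Liouville's theorem $g_\pm$ is the only invertible solution of this linear Riemann--Hilbert problem. Its data depend on $\rho_0$ alone. Setting $\lambda=\infty$ in (\ref{G}) we obtain
\begin{equation}\label{keq}
\partial_jk=-k\,\pi'\big(DH_j(\rho(t))\big),\qquad k(0)=1 .
\end{equation}

\begin{prop}\label{P2}
In the adjoint representation
\begin{equation}\label{sol}
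\rho(t)=\rho_0\circ g_+(t,0)\,k(t),\qquad \partial_jk=-B_j(t)\,k,
\end{equation}
where
\begin{equation}\label{B}
B_jy=\frac{\partial}{\partial\lambda}\Big|_{\lambda=0}\,g_+^{-1}[g_+v_j,g_+y]_\lambda,\qquad
v_j=\operatorname*{res}_{\lambda=0}\,g_+^{-1}\zeta_j(\lambda,\rho_0).
\end{equation}
\end{prop}
\pf The first formula is (\ref{conj}) at $\lambda=0$. Taking residues in (\ref{conj}) gives $DH_j(\rho(t))=k^{-1}v_j$. Since $g_+k$ is an automorphism,
\begin{equation}\label{transp}
k[k^{-1}x,k^{-1}y]_\lambda=g_+^{-1}[g_+x,g_+y]_\lambda .
\end{equation}
The coefficient of $\lambda$ in (\ref{transp}), with $x=v_j$, turns (\ref{keq}) into (\ref{sol}). \qed

So the Cauchy problem for any Magri flow on any Banach Lie--Poisson space reduces to the linear problem (\ref{RH}), followed by the linear equation (\ref{sol}) for $k$.

\section{Solution of the factorization problem in abelian functions}

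In this section and the next one $\g$ and $W$ are finite dimensional.

Let $A$ be a connected commutative complex algebraic group and let $e:\C^m\to A$ be a holomorphic homomorphism with Zariski dense image. We call
\begin{equation}
\K=\{f\circ e:\ f\in\C(A)\}
\end{equation}
a \emph{field of abelian functions}. The group $A$ is an extension of an abelian variety by a product of copies of $\C^*$ and $\C$, so degenerate abelian functions, such as exponentials and polynomials, are admitted. The elements of $\K$ are meromorphic on $\C^m$. The derivations $\partial_j$ preserve $\K$ and correspond to invariant vector fields on $A$.

\begin{prop}\label{P3}
Let $S\subset\PP$ be a finite set containing $0$ and $\infty$, and let $N\ge1$. For every representation there is a field of abelian functions which contains the matrix entries of the first $N$ Taylor coefficients of $g_+$ at $0$, and of $g_-$ at each point of $S\setminus\{0\}$.
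\end{prop}
\pf \emph{Step 1: reduction to Laurent polynomials.} Let $\mathcal J$ be the Lie algebra of all $y\in\g[\lambda]$ with $\rho_0\circ\ad_\lambda y=0$, and let $\mathcal C$ be its centre. Since $\mathcal J$ is a finitely generated $\C[\lambda]$-module, $\mathcal C$ is the set of polynomial solutions of a finite linear system with polynomial coefficients. By (\ref{cas}) and (\ref{inv}) the germs $DC_j(\lambda,\rho_0)$ solve this system. They are therefore combinations of elements of $\mathcal C$ with holomorphic coefficients.

Truncating these coefficients we get $\zeta_j(\lambda,\rho_0)=\xi_j+\eta_j$, where $\xi_j\in\mathcal C[\lambda^{-1}]$, $\eta_j=O(\lambda^N)$, and all the $\xi_i,\eta_j$ commute. Omitting the $\eta_j$ multiplies $E$ and $g_+$ on the left by a holomorphic factor $1+O(\lambda^N)$ and leaves $g_-$ unchanged. So we may assume that $E=\exp\sum t_j\Phi_j$ with commuting $\Phi_j\in(\End W)[\lambda,\lambda^{-1}]$.

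\emph{Step 2: the group.} Let $\mathcal W=W\otimes\mathcal O_{\PP}$. Let $\mathcal R$ be the sheaf of those endomorphisms of $\mathcal W$ which lie in the unital $\C(\lambda)$-algebra generated by the $\Phi_j$. It is a commutative locally free $\mathcal O_{\PP}$-algebra. Thus $Y=\operatorname{Spec}\mathcal R$ is a projective scheme, finite and flat over $\PP$. It may be reducible and non-reduced.

Let $\Delta=\sum_{p\in S}Np$ and let $\Delta_Y$ be its preimage in $Y$. A global section of $\mathcal R$ is a constant matrix, so restriction from $Y$ to $\Delta_Y$ is injective on global functions. Under this condition the line bundles on $Y$ trivialized along $\Delta_Y$ are represented by a commutative group scheme $P$, locally of finite type over $\C$, and there is a universal trivialized line bundle $\mathcal N$ on $Y\times P$. This is the rigidified Picard functor, see \cite[\S\S8.1--8.3]{BLR}.

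Locally on $\PP\times P$ the sheaf $\mathcal N$ is free of rank one over $\mathcal R$. Hence $\mathcal V=\mathcal W\otimes_{\mathcal R}\mathcal N$ is a vector bundle on $\PP\times P$, identified with $\mathcal W$ along $\Delta\times P$. The points $z\in P$ at which $\mathcal V_z(-1)$ has no cohomology form a Zariski open neighbourhood $P^\circ$ of the identity. Over $P^\circ$, evaluation of sections of $\mathcal V$ at $\infty$ is an isomorphism, compatible with base change. So there is a unique morphism $s:\mathcal W\to\mathcal V$ over $\PP\times P^\circ$ which is the identity at $\infty$. Its restriction to $\Delta$ is a regular map
\[
F:P^\circ\longrightarrow\End W\otimes\mathcal O_\Delta .
\]

\emph{Step 3: the flow.} Modulo any power of the ideal $(t_1,\dots,t_m)$, the matrix $E$ is an invertible section of $\mathcal R$ over $\C^*$. It defines a line bundle whose sections are the pairs $(f_+,f_-)$ with $f_+=Ef_-$, where $f_+$ is regular on $\C$ and $f_-$ on $\PP\setminus\{0\}$. We trivialize it by $f_+$ at $0$ and by $f_-$ at the other points of $S$.

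Since $E(t+t')=E(t)E(t')$, this gives a homomorphism from the formal additive group of dimension $m$ to the formal group of $P$. In characteristic zero such a homomorphism is determined by its differential $\ell$. It is therefore the Taylor series of $e=\exp_P\circ\,\ell:\C^m\to P$.

By (\ref{RH}) and induction on the degree, the Taylor coefficients of $g_\pm$ in $t$ are polynomials in $\lambda^{\pm1}$. So, modulo any power of $(t_1,\dots,t_m)$, the pair $(g_+,g_-)$ is the pull-back of $s$. The coefficients named in the proposition are thus the components of $F(e(t))$. It remains to take for $A$ the Zariski closure of $e(\C^m)$. \qed

The next fact is a special case of Kolchin's Galois correspondence \cite{Ko}. We include the short proof.

\begin{prop}\label{P4}
Let $\mathbb F$ be a subfield of $\K\cong\C(A)$ which contains $\C$ and is stable under all $\partial_j$. Then $\mathbb F=\C(A/A_1)$ for an algebraic subgroup $A_1\subset A$.
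\end{prop}
\pf The field $\mathbb F$ is generated by finitely many functions $f=(f_1,\dots,f_r)$, and $\partial_jf=R_j(f)$ with rational $R_j$. Let $A_1$ be the group of translations preserving $f$. Let $A^\circ$ be the dense open set on which $f$ is regular and the denominators of the $R_j(f)$ do not vanish.

Suppose that $z,z'\in A^\circ$ and $f(z)=f(z')$. Then $f(ze(t))$ and $f(z'e(t))$ solve the same Cauchy problem, so they agree for small $t$. These $e(t)$ are Zariski dense in $A$, whence $z'z^{-1}\in A_1$. Thus $f$ is generically injective on $A/A_1$, and so it is birational onto its image. \qed

\section{Integration of the finite dimensional hierarchies}

It remains to find $k(t)$. For this we attach a group to the pencil.

Let $\dd$ be the Lie algebra of common derivations of $[\cdot,\cdot]$ and $[\cdot,\cdot]'$. For $p\in\PP$ and $N\ge1$ let $\g_{p,N}$ be the Lie algebra $\g\otimes\C[s]/(s^N)$ with the bracket $[\cdot,\cdot]_{p+s}$. For $p=\infty$ we use $[\cdot,\cdot]'+s[\cdot,\cdot]$. Let $I_{p,N}$ be the Zariski closure of the group generated by the operators $e^{\ad x}$, $x\in\g_{p,N}$. Define
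\begin{equation}\label{K}
K:=\{c\in GL(\g):\ c\text{ commutes with }\dd,\ \ c\otimes1\in I_{p,N}\text{ for all }p,N\}.
\end{equation}
This is an algebraic group, and it consists of automorphisms of both brackets. Its Lie algebra $\mathfrak k$ therefore lies in $\dd$, and by (\ref{K}) in the centre of $\dd$. So \emph{the identity component of $K$ is commutative}.

\begin{prop}\label{P5}
There is a field of abelian functions $\K$ with the following properties in the adjoint representation. The matrices $g_+(t,0)$ and $B_j(t)$ have entries in $\K$. The matrix $k(t)$ is a point of a variety $\mathcal Y\subset GL(\g)$ defined over $\K$. For any two points $k_1,k_2$ of $\mathcal Y$ over an extension of $\K$, the matrix $k_1^{-1}k_2$ is a point of $K$.
\end{prop}
\pf Finitely many of the conditions (\ref{K}) already define $K$, and the condition for $(p,N)$ implies those for smaller $N$. So we can choose a finite set $S\supset\{0,\infty\}$ and a number $N\ge2$, larger than all $n_j$, such that the pairs $(p,N)$ with $p\in S$ suffice.

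On $W=\g\oplus\dd$ consider, for each $\lambda$, the semidirect product of $(\g,[\cdot,\cdot]_\lambda)$ and $\dd$, in which $[\delta,x]_\lambda=\delta x$. The adjoint action of $\g$ on it is a representation of the pencil. We mark the objects belonging to this representation with a tilde. On the invariant subspace $\g$ they restrict to those of the adjoint representation. Let $\K$ be the field given by Proposition \ref{P3} for $W$, $S$ and $N$. By (\ref{B}) it contains the entries of $g_+(t,0)$ and $B_j$.

The brackets $[\delta,x]_\lambda$ do not depend on $\lambda$, so $\tilde\pi'(x)=\ad'x\oplus0$. Hence (\ref{keq}) gives
\begin{equation}
\tilde k=k\oplus1 .
\end{equation}
The operator $\tilde g_+(t,0)\tilde k(t)$ is an automorphism of the semidirect product at $\lambda=0$, by (\ref{G}). As in (\ref{transp}) we obtain, for $\delta\in\dd$ and $y\in\g$,
\begin{equation}\label{key}
k\delta k^{-1}y=\tilde k[\tilde k^{-1}\delta,\tilde k^{-1}y]_0=\tilde g_+^{-1}[\tilde g_+\delta,\tilde g_+y]_0,\qquad\tilde g_+=\tilde g_+(t,0).
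\end{equation}
So the matrix $M_\delta:=k\delta k^{-1}$ has entries in $\K$.

Let $J_p$ be the operator on $\g_{p,N}$ defined by the first $N$ Taylor coefficients at $p$ of $g_+$ if $p=0$, and of $g_-$ if $p\in S\setminus\{0\}$. Its entries lie in $\K$. The product $J_p\,(k\otimes1)$ is the corresponding jet of $G_\pm$. By (\ref{G}) this jet starts at $1$ and solves linear equations whose coefficients are inner derivations of $\g_{p,N}$. At $p=\infty$ one sees this from $\ad_\lambda\zeta_j^-=(\ad'+s\ad)(\lambda\zeta_j^-)$, where $s=1/\lambda$. Therefore the jet belongs to $I_{p,N}$.

We conclude that $k$ lies on the variety
\[
\mathcal Y:=\{\kappa:\ \kappa\delta\kappa^{-1}=M_\delta\ \text{for }\delta\in\dd,\quad J_p\,(\kappa\otimes1)\in I_{p,N}\ \text{for }p\in S\}.
\]
For $k_1,k_2\in\mathcal Y$ the matrix $k_1^{-1}k_2$ satisfies the conditions which define $K$. \qed

\begin{thm}\label{T1}
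Let $\rho(t)$ be the joint solution of finitely many Magri flows of a finite dimensional Lie pencil, with arbitrary initial point. There is a field of abelian functions $\K$ such that, near a generic small $t_*$,
\[
\rho(t)=r(t)\circ\exp\int_{t_*}^t\vartheta .
\]
Here $\vartheta$ is a closed one-form with values in the commutative Lie algebra $\mathfrak k$, and the components of $r$ and $\vartheta$ are algebraic over $\K$. If $K$ is finite, then the coordinates of $\rho(t)$ are algebraic over $\K$. If $K$ is trivial, they belong to $\K$.
\end{thm}
\pf The variety $\mathcal Y$ of Proposition \ref{P5} is not empty, so it has a point $k_0$ over a finite extension of $\K$. Near a generic $t_*$ we represent $k_0$ by an invertible holomorphic matrix. Then $c(t):=k_0(t)^{-1}k(t)$ is a holomorphic map to $K$. Multiplying $k_0$ on the right by the constant $c(t_*)$, we may assume that $c(t_*)=1$.

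By (\ref{sol}) the $\mathfrak k$-valued form
\[
\vartheta:=dc\,c^{-1}=-k_0^{-1}\Big(\sum_jB_j\,dt_j\Big)k_0-k_0^{-1}dk_0
\]
is algebraic over $\K$. Since $\mathfrak k$ is commutative, $\vartheta$ is closed and $c=\exp\int_{t_*}^t\vartheta$. The formula follows with $r=\rho_0\circ g_+(t,0)k_0(t)$.

If $K$ is finite, then $\vartheta=0$. If $K$ is trivial, then $k=k_0$ is the only point of $\mathcal Y$ over the algebraic closure of $\K$, so it is defined over $\K$. \qed

To state the geometric form of this result, suppose that the $H_j$ are rational functions. Let $Z\subset\g^*$ be the Zariski closure of the set of points $\rho(t)$. It is irreducible, and the fields $X_j$ are tangent to it. For a group $\Gamma$ acting on $Z$, the symbol $Z/\Gamma$ denotes a variety with function field $\C(Z)^\Gamma$.

\begin{thm}\label{T2}
If the $H_j$ are rational, then there is an algebraic subgroup $\Gamma\subset K$ which preserves $Z$ and the fields $X_j$ on $Z$, and has the following property. The quotient $Z/\Gamma$ is birational to a connected commutative algebraic group, on which the $X_j$ become invariant vector fields. If the coordinates of $\rho(t)$ lie in a field of abelian functions, one can take $\Gamma=\{1\}$.
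\end{thm}
\pf Let $\mathbb L$ be the field of meromorphic germs generated over $\K$ by the entries of $k$. Its constants are $\C$, and the matrices $\partial_jk\,k^{-1}$ are defined over $\K$. So $\mathbb L$ is a Picard--Vessiot extension of $\K$. We use two standard facts about such extensions, see \cite{Ko} or \cite[Ch.~1 and App.~D]{PS}. The map $\sigma\mapsto c_\sigma=k^{-1}\sigma(k)$ identifies the group of differential automorphisms of $\mathbb L$ over $\K$ with an algebraic group $\Gamma$ of constant matrices. The fixed field of $\Gamma$ is $\K$.

Since $\sigma(k)$ is a point of $\mathcal Y$, we have $\Gamma\subset K$. Substitution of $\rho(t)$ embeds $\C(Z)$ in $\mathbb L$ and sends $X_j$ to $\partial_j$. By (\ref{sol}) we have $\sigma(\rho)=\rho\circ c_\sigma$. Hence $\Gamma$ preserves $Z$ and the fields $X_j$ on it, and $\C(Z)^\Gamma=\C(Z)\cap\K$. Proposition \ref{P4} applies to this field. In the last case it applies to $\C(Z)$ itself. \qed

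Both theorems cover pencils of affine brackets, since these are restrictions of linear ones to a hyperplane in the dual of a central extension. We now consider three classes of hierarchies. The first contains the argument shift method.

\begin{prop}\label{P6}
Let $\mathfrak q$ be any finite dimensional Lie algebra. Consider the pencil on $\mathfrak q^*$ spanned by the Lie--Poisson bracket and by the constant bracket of a $2$-cocycle $\omega$. The solutions of all its Magri flows are abelian functions. For rational Hamiltonians, $Z$ is birational to a commutative algebraic group on which the flows are translations.
\end{prop}
\pf On $\g=\mathfrak q\oplus\C z$, with $z$ central, take the pencil spanned by the bracket of $\mathfrak q$ and by $\omega(x,y)z$. The given pencil is its restriction to the hyperplane $\langle\rho,z\rangle=1$. Casimir families extend from this hyperplane as homogeneous functions of degree zero.

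The group $I_{p,1}$ of the first bracket preserves $\mathfrak q$ and fixes $z$. That of the second acts trivially on $\g/\C z$. These two groups meet only in the identity, so $K=\{1\}$. \qed

For example, let $a\in\mathfrak q^*$ be regular and $\omega(x,y)=\langle a,[x,y]\rangle$. Every local coadjoint invariant $f$ near $a$ gives a Casimir family $f(a+\lambda\rho)$, whose coefficients are polynomials in $\rho$. If the singular set of $\mathfrak q^*$ has codimension at least two, these polynomials form a complete family \cite{Bo}. Their flows then span the tangent spaces of a generic common level, so $Z$ is an irreducible component of that level. Thus \emph{a complete argument shift system on any Lie algebra is algebraically completely integrable}, with non-compact groups allowed.

In the second class no quadrature is needed.

\begin{prop}\label{P7}
Suppose that the generic member of the pencil has trivial centre and that all the linear Lie algebras $\ad\g_{p,N}$ are algebraic. Then $K$ is finite, so the solutions are algebraic over a field of abelian functions.
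\end{prop}
\pf Let $\delta\in\mathfrak k$. By assumption $\delta\otimes1\in\ad\g_{p,N}$ for all $p,N$. So the class of $\delta$ in the finitely generated $\C[\lambda]$-module $(\End\g)[\lambda]/\ad_\lambda\g[\lambda]$ is divisible by every $(\lambda-p)^N$, and hence vanishes. Thus $\delta=\ad_\lambda y_+$ with $y_+\in\g[\lambda]$.

The same argument in the coordinate $1/\lambda$ gives $\delta=\ad_\lambda y_-$ with $y_-\in\lambda^{-1}\g[\lambda^{-1}]$. The difference $y_+-y_-$ is central, so it is zero. Hence $y_+=0$ and $\delta=0$. \qed

The third class concerns the other version of the Magri method, in which the Hamiltonians are the eigenvalues of a recursion operator. Integrals coming from semi-invariants were combined with the Casimirs by Izosimov \cite{Iz} and Kozlov \cite{Kz}.

\begin{prop}\label{P8}
Let $f=\sum\lambda^nf_n(\rho)$ be a non-zero polynomial such that $\{x,f\}_\lambda=\chi_\lambda(x)f$ for $x\in\g$, where $\chi_\lambda\in\g^*[\lambda]$. Let $H$ be a holomorphic function of the ratios $f_n/f_l$. Then every trajectory of $H$, for any bracket of the pencil, is a linear projection of a trajectory of a Magri flow of another Lie pencil. So Theorem \ref{T1} applies to it.
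\end{prop}
\pf Comparing degrees in $\lambda$ shows that $\chi_\lambda$ has degree at most one. By the Jacobi identity $\chi_\lambda$ vanishes on $[\g,\g]_\lambda$. So the relation $[x,z]_\lambda=-\chi_\lambda(x)z$ extends the pencil to $\g\oplus\C z$.

From $\{f,f\}_\lambda=0$ we get $\chi_\lambda(Df)=0$. Consequently $zf$ commutes with $\g$ and with $z$, that is, it is a Casimir family. On the set $z\neq0$ the function $H$ is a function of the Magri Hamiltonians $zf_n$. Finally, the projection to $\g^*$ is a Poisson map for every $\lambda$. \qed

If the generic bracket (\ref{pb}) is non-degenerate, one can take for $f$ its Pfaffian, with $\chi_\lambda=\operatorname{Tr}\ad_\lambda$. The roots of $f$ determine the eigenvalues of the recursion operator. So the flows of the traces of its powers are also integrated by (\ref{main}).

\section{Hierarchies on the Hilbert--Schmidt ideal}

We return to Banach spaces. Let $\mathcal M$ be a Banach space with bounded associative products $x\cdot_\lambda y=x\cdot y+\lambda\,x\cdot'y$. Let $x\mapsto x^\top$ be a bounded linear involution which is an anti-automorphism of each of them. The commutators define a Lie pencil on
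\[
\g=\{x\in\mathcal M:\ x^\top=-x\}.
\]
We assume, as before, that $\g=\mathfrak b^*$ with $\mathfrak b$ invariant. Adjoin to $\mathcal M$ an element $1$ which is a unit for every $\cdot_\lambda$, and let
\begin{equation}
u(t,\lambda):=\exp\zeta_t(\lambda)\in1+\mathcal M
\end{equation}
be the exponential for the product $\cdot_\lambda$. For such pencils the second linear problem disappears.

\begin{prop}\label{P9}
For small $t$ there are functions $u_\pm(t,\lambda)\in1+\mathcal M$, holomorphic for $|\lambda|\le\varepsilon$ and for $\lambda\in\PP\setminus\{0\}$ respectively, such that
\begin{equation}\label{uRH}
u_+=u\cdot_\lambda u_-,\qquad u_-(t,\infty)=1,
\end{equation}
and
\begin{equation}\label{usol}
\langle\rho(t),x\rangle=\langle\rho_0,\;u_+(t,0)\cdot x\cdot u_+(t,0)^\top\rangle\qquad\text{for }x\in\g .
\end{equation}
If $\mathcal M$ is finite dimensional, the coordinates of $\rho(t)$ are abelian functions.
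\end{prop}
\pf Left multiplication on $W=\C1\oplus\mathcal M$ is a representation of the pencil. In it the solutions $G_\pm$ of (\ref{G}) are the left multiplications by $u_\pm:=G_\pm1$, and
\[
\partial_ju_\pm=\pm\,u_\pm\cdot_\lambda\zeta_j^\pm .
\]
Since $\pi'(x)1=0$, equation (\ref{keq}) gives $k1=1$. Hence $u_\pm=g_\pm1$, and (\ref{uRH}) follows from (\ref{RH}).

As $\zeta_j^+$ is skew, we have $u_+^{-1}=u_+^\top$. So $x\mapsto u_+\cdot_\lambda x\cdot_\lambda u_+^\top$ solves (\ref{G}) in the adjoint representation, and (\ref{conj}) gives (\ref{usol}). The last statement follows from Proposition \ref{P3}, because $u_+(t,0)=g_+(t,0)1$. \qed

We apply this to the hierarchy of \cite{OD}, whose definition we recall. Let $\mathcal L^2$ be the space of Hilbert--Schmidt matrices $(x_{ij})_{i,j\ge0}$ acting on $\mathcal H=l^2$, and let $\mathcal L^2_+$ be its strictly upper triangular part. Take a sequence $(a_n)$ with $\sum|1-a_n|<\infty$. Some $a_n$ may vanish, which is the singular case. Put $\alpha_{ii}=1$ and $\alpha_{ij}=a_i\cdots a_{j-1}$ for $i<j$. The operators
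\[
e_{ij}=|j\rangle\langle i|-\alpha_{ij}|i\rangle\langle j|,\qquad i<j,
\]
span a Lie algebra $\mathcal A^2_\alpha$. The trace makes it dual to $\mathcal L^2_+$ and so defines a Poisson bracket $\{\cdot,\cdot\}_{+,\alpha}$ on $\mathcal L^2_+$.

Let $(b_n)$ be a second such sequence, with products $\beta_{ij}$, and suppose that
\begin{equation}\label{comp}
(\alpha_{ij}-\beta_{ij})(\alpha_{jl}-\beta_{jl})=0\qquad\text{for }i<j<l .
\end{equation}
Then $\{\cdot,\cdot\}_{+,\alpha}+\lambda\{\cdot,\cdot\}_{+,\beta}$ is a pencil. The hierarchy of \cite[\S3]{OD} consists of the Magri flows of polynomial Casimir families of this pencil. What follows is valid for all Casimir families.

To describe the pencil by associative products, put $w_{ij}=\alpha_{ij}$ for $i<j$ and $w_{ij}=1$ for $i\ge j$. One checks that $w_{ij}w_{jl}=c^\alpha_{ijl}w_{il}$, where
\begin{equation}\label{c}
c^\alpha_{ijl}:=\begin{cases}
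\alpha_{\max(i,l),\,j}&\text{if }j>\max(i,l),\\
\alpha_{j,\,\min(i,l)}&\text{if }j<\min(i,l),\\
1&\text{otherwise.}
\end{cases}
\end{equation}
These numbers are bounded, so
\begin{equation}
(x\cdot_\alpha y)_{il}:=\sum_jc^\alpha_{ijl}\,x_{ij}y_{jl}
\end{equation}
is a bounded product on $\mathcal M=\mathcal L^2$. The map $(x_{ij})\mapsto(w_{ij}x_{ij})$ carries it to the operator product. This map is injective when no $a_n$ vanishes, so $\cdot_\alpha$ is then associative. Associativity is a system of polynomial identities in the $a_n$, hence it holds for all sequences. Since $c^\alpha_{ijl}=c^\alpha_{lji}$, transposition is an anti-automorphism. The same map identifies the skew matrices with $\mathcal A^2_\alpha$ and preserves the pairing with $\mathcal L^2_+$.

By (\ref{comp}), the numbers $p\alpha_{ij}+(1-p)\beta_{ij}$ are the products belonging to the sequence $pa_n+(1-p)b_n$, for every $p\in\C$. As (\ref{c}) is affine in $\alpha$, all the products $\cdot_\lambda:=\cdot_\alpha+\lambda\,\cdot_\beta$ are associative. We are therefore in the situation of Proposition \ref{P9}, with $\mathfrak b=\mathcal L^2_+$.

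Let $\mathcal F_-$ be the Hilbert space of square integrable $\mathcal L^2$-valued functions on the circle $|\lambda|=\varepsilon$ which contain only negative powers of $\lambda$. Let $P_-$ be the orthogonal projection onto it. Define the Toeplitz operator
\begin{equation}
T(t):\mathcal F_-\to\mathcal F_-,\qquad T(t)y:=P_-\big(u(t,\lambda)\cdot_\lambda y\big).
\end{equation}
It is an entire function of $t$, and $T(0)=1$.

\begin{thm}\label{T3}
The inverse $T(t)^{-1}$ is meromorphic on $\C^m$. For every $\rho_0\in\mathcal L^2_+$ the joint solution of the Magri flows is given by (\ref{usol}) with
\begin{equation}\label{closed}
u_+(t,0)=\frac1{2\pi i}\oint_{|\lambda|=\varepsilon}u\cdot_\lambda\Big(1-T(t)^{-1}P_-(u-1)\Big)\frac{d\lambda}{\lambda}.
\end{equation}
In particular $\rho(t)$ extends to a meromorphic $\mathcal L^2_+$-valued function on $\C^m$. For the hierarchy on matrices of any finite size, the coordinates of $\rho(t)$ are abelian functions, and for rational Hamiltonians $Z$ is birational to a commutative algebraic group on which the flows are translations.
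\end{thm}
\pf Left multiplication by $x$ acts on the $l$-th column of a matrix by the Hilbert--Schmidt operator
\[
\pi^l_\lambda(x)=\big((c^\alpha_{ijl}+\lambda c^\beta_{ijl})\,x_{ij}\big)_{i,j\ge0}.
\]
So $T(t)=\bigoplus_lT_l(t)$, where $T_l(t)$ is the Toeplitz operator with symbol $\exp\pi^l_\lambda(\zeta_t)$.

For continuous symbols with values in $\C1+\{\text{compact operators}\}$, the product of two Toeplitz operators differs from that of the product symbol by a compact operator. This is clear for Laurent polynomials with finite rank coefficients, and follows in general by approximation. Our symbols are invertible, so $T_l(t)$ is Fredholm for all $t$. A holomorphic family of Fredholm operators on a connected domain, invertible at one point, has a meromorphic inverse \cite{ZKKP}. Hence each $T_l(t)^{-1}$ is meromorphic.

We now show that only finitely many columns matter. Only finitely many $a_n$ and $b_n$ vanish. Suppose that beyond these there are two successive indices $i<j$ at which the sequences differ. Then
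\[
\alpha_{ij}-\beta_{ij}=(a_i-b_i)a_{i+1}\cdots a_{j-1}\ne0,\qquad\alpha_{j,j+1}\neq\beta_{j,j+1},
\]
which contradicts (\ref{comp}). So there is $n_0$ such that $a_n=b_n\ne0$ for $n\ge n_0$.

For $l\ge n_0$ let $S_l$ be the diagonal operator with entries
\[
s_l(i)=\prod_{\max(i,n_0)\le n<l}a_n .
\]
The norms of $S_l$ and $S_l^{-1}$ are bounded uniformly in $l$. We have $w_{il}=w_{in_0}s_l(i)$, and therefore $c^\alpha_{ijl}\,s_l(i)=c^\alpha_{ijn_0}\,s_l(j)$. This follows first for non-zero $a_n$, and then always, being a polynomial identity. The same holds for $\beta$, with the same $s_l$. Thus
\[
T_l(t)=S_l^{-1}T_{n_0}(t)S_l\qquad\text{for }l\ge n_0 .
\]
It follows that $T(t)^{-1}$ is, locally on $\C^m$, a holomorphic operator function divided by a scalar holomorphic function.

Applying $P_-$ to (\ref{uRH}) gives $T(t)(u_--1)=-P_-(u-1)$. Together with the mean value formula for $u_+$ this proves (\ref{closed}) for small $t$. The right side of (\ref{closed}) is meromorphic on $\C^m$, and (\ref{usol}) is quadratic in $u_+(t,0)$. The statements on finite matrices follow from Proposition \ref{P9} and Theorem \ref{T2}. \qed

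The equation integrated in \cite[\S4]{OD} has a Hamiltonian which is a function of Magri Hamiltonians, so it is included in Theorem \ref{T3}.

\section{Examples}

We end with two examples which show the limits of Theorems \ref{T1} and \ref{T2}.

\subsubsection*{1. A linear pencil with multivalued solutions}

Fix $\nu\in\C$. On the space with basis $x,y,z,w$ define a pencil by
\begin{gather*}
[x,y]_\lambda=x+\lambda y,\qquad [z,w]_\lambda=0,\\
[x,z]_\lambda=-\lambda z,\quad[y,z]_\lambda=z,\quad[x,w]_\lambda=\nu\lambda w,\quad[y,w]_\lambda=-\nu w .
\end{gather*}
The Jacobi identity holds because $x+\lambda y$ commutes with $z$ and $w$. The polynomial $C=(x+\lambda y)z$ is a Casimir family. The Magri flow of $h_0=xz$ is
\[
\dot x=-xz,\qquad\dot y=-yz,\qquad\dot z=z^2,\qquad\dot w=-\nu zw ,
\]
so that
\[
z(t)=\frac{z_0}{1-z_0t},\qquad w(t)=w_0\,(1-z_0t)^\nu .
\]
Let $z_0w_0\ne0$. For non-integer $\nu$ the solution is not meromorphic. For irrational $\nu$ it has infinitely many branches, so it is not algebraic over any field of abelian functions. Thus the exponential factor in Theorem \ref{T1} cannot be omitted, even for a quadratic Hamiltonian.

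\subsubsection*{2. A quadratic pencil}

Let $q(x)$ be a sextic such that the curve $y^2=q(x)$ has genus two and a simple Jacobian. Choose a cubic polynomial $Q(x,z)$ with $Q(x,x^2)=q(x)$, and put
\[
h_0=z-x^2,\qquad h_1=y^2-Q(x,z).
\]
The formula
\[
\{f,g\}_\lambda=\det(\nabla f,\nabla g,\nabla h_0+\lambda\nabla h_1)
\]
defines a Poisson pencil on $\C^3$ with Casimir family $h_0+\lambda h_1$. The coefficients of one bracket have degree at most one, and those of the other have degree at most two. The Magri integrals $h_0,h_1$ are complete.

On the level $h_0=h_1=0$ the Magri flow of $h_0$ is $\dot x=-2y$. So $Z$ is the curve $y^2=q(x)$, and $dt=-dx/(2y)$. Any group of automorphisms of $Z$ is finite. If the conclusion of Theorem \ref{T2} held, $dt$ would be the pull-back of an invariant form on a one-dimensional algebraic group. Since $dt$ has no poles on the complete curve, this group would be an elliptic curve, and the Jacobian would not be simple. Hence Theorem \ref{T2} does not extend to brackets of degree two.

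\begin{thebibliography}{99}

\bibitem{AvM} M. Adler, P. van Moerbeke, Linearization of Hamiltonian systems, Jacobi varieties and representation theory, Adv. Math. 38 (1980), 318--379.

\bibitem{Be} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, Acta Math. 164 (1990), 211--235.

\bibitem{Bo} A. V. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, Math. USSR-Izv. 38 (1992), 69--90.

\bibitem{BB} A. V. Bolsinov, A. V. Borisov, Compatible Poisson brackets on Lie algebras, Math. Notes 72 (2002), 10--30.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{Ga} L. Gavrilov, Generalized Jacobians of spectral curves and completely integrable systems, Math. Z. 230 (1999), 487--508.

\bibitem{GS} I. Z. Golubchik, V. V. Sokolov, Compatible Lie brackets and integrable equations of the principal chiral model type, Funct. Anal. Appl. 36 (2002), 172--181.

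\bibitem{Iz} A. Izosimov, Generalized argument shift method and complete commutative subalgebras in polynomial Poisson algebras, arXiv:1406.3777.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Kz} I. K. Kozlov, Integrability of bi-Hamiltonian systems using Casimir functions and characteristic polynomials, arXiv:2410.11032.

\bibitem{Ma} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{MF} A. S. Mishchenko, A. T. Fomenko, Euler equations on finite-dimensional Lie groups, Math. USSR-Izv. 12 (1978), 371--389.

\bibitem{OD} A. Odzijewicz, A. Dobrogowska, Integrable Hamiltonian systems related to the Hilbert--Schmidt ideal, J. Geom. Phys. 61 (2011), 1426--1445.

\bibitem{OR} A. Odzijewicz, T. S. Ratiu, Banach Lie--Poisson spaces and reduction, Comm. Math. Phys. 243 (2003), 1--54.

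\bibitem{Pa} A. Panasyuk, Lie--Poisson pencils related to semisimple Lie algebras: towards classification, arXiv:1208.1642.

\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax equations I, II, Invent. Math. 54 (1979), 81--100; 63 (1981), 423--432.

\bibitem{Sk} T. Skrypnyk, ``Doubled'' generalized Landau--Lifshiz hierarchies and special quasigraded Lie algebras, arXiv:nlin/0403046.

\bibitem{ZKKP} M. G. Zaidenberg, S. G. Krein, P. A. Kuchment, A. A. Pankov, Banach bundles and linear operators, Russian Math. Surveys 30:5 (1975), 115--175.

\end{thebibliography}

\end{document}
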